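\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\IE}{\mathbb{E}}
\DeclareMathOperator{\IP}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\skal}{\langle}{\rangle}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{Multilevel concentration inequalities for bounded functionals\\
via a single Herbst argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
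\maketitle

\begin{abstract}
We give a short, self-contained proof of the multilevel concentration
inequalities of G\"otze, Sambale and Sinulis for bounded functionals
$f=f(X_1,\ldots,X_n)$ of random variables which are independent or satisfy a
logarithmic Sobolev inequality. A weighted maximum of $\abs{f-\IE f}$ and of
the operator norms of the higher order differences of $f$ has a logarithm
which is Lipschitz in a one-sided sense. The inequality of any order $d$
therefore follows by applying the first order inequality once. Neither
$\varphi$-entropies nor estimates on the growth of $L^p$ norms are needed.

The same argument covers suprema of functionals and of polynomials. For
independent random variables it replaces the constant $217d^2$ by $41$.

\medskip\noindent
\textbf{Mathematics Subject Classification} 60E15
\end{abstract}

\section{Introduction}\label{sec:intro}

One of the shortest routes to the \emph{concentration of measure phenomenon}
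is the \emph{entropy method}, for which we refer to the monographs
\cite{Led01,BLM13}. Its basic form starts from a \emph{modified logarithmic
Sobolev inequality}
\begin{equation}\label{eq:mLSI}
\Ent(e^Z)\le\frac{\sigma^2}{2}\IE\big(\Gamma(Z)^2e^Z\big)
\qquad\text{for all bounded measurable }Z,
\end{equation}
where $\Ent(g)=\IE(g\log g)-\IE g\log\IE g$ and the \emph{difference operator}
$\Gamma$ plays the role of the length of the gradient, see \cite{BG99}. The
Herbst argument turns \eqref{eq:mLSI} into a sub-Gaussian upper tail for every
$Z$ such that $\Gamma(Z)$ is bounded. For independent random variables, this
gives the one-sided bounded differences inequality, see \cite{Mas00,Mau06} and
\cite[Theorem 6.7]{BLM13}.

For polynomials and similar functionals, a uniform bound on the gradient is too
crude. One aims instead at \emph{multilevel concentration inequalities}
\[
\IP(\abs{f-\IE f}\ge t)\le
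2\exp\Big(-\frac1C\min_{k=1,\ldots,d}\Big(\frac{t}{a_k}\Big)^{2/k}\Big),
\]
in which $a_k$ measures the derivatives or differences of order $k$. Results of
this kind can be found in \cite{AW15,BGS19,GSS19}. G\"otze, Sambale and Sinulis
\cite{GSS21} showed that for arbitrary bounded functionals of independent or
weakly dependent random variables, the $a_k$ may be taken to be operator norms
of tensors of differences.

Their proof applies a moment inequality of the form
$\norm{(Z-\IE Z)_+}_p\le c\sqrt p\,\norm{\Gamma(Z)}_p$ once at each level, and
then converts moments into tails. The recent survey \cite{Sam25} is built on
the same scheme. Most of the work lies in the moment inequality. For
independent random variables it is due to Boucheron, Bousquet, Lugosi and
Massart \cite{BBLM05}, and rests on the tensorization of $\varphi$-entropies
\cite{LO00} and a recursion in $p$. Under a logarithmic Sobolev inequality it
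follows from the method of Aida and Stroock \cite{AS94}. Adamczak, Polaczyk and
Strzelecki \cite{APS22} obtained it from modified logarithmic Sobolev
inequalities for Dirichlet forms, by way of Beckner inequalities. Closest to
the present note is the work of Sambale and Sinulis \cite{SS21}, who derived
the case of two levels directly from \eqref{eq:mLSI}.

Our purpose is to show that the moment inequality can be dispensed with for
every $d$. Suppose that $W_0,\ldots,W_d$ are nonnegative functions with
$\Gamma(W_k)\le W_{k+1}$, and that $W_d$ is a positive constant. For
$\lambda>1$, consider
\[
G=\max\big(W_0,\ \lambda W_1,\ \ldots,\ \lambda^dW_d\big).
\]
The gradient of each nonconstant entry is at most $1/\lambda$ times the next
entry, and so $\Gamma(G)\le G/\lambda$. Thus $\log G$ is a Lipschitz function,
to which the first order inequality applies. It shows that $G$, and with it
$W_0$, exceeds a fixed multiple of $\norm{G}_2$ only with probability
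$e^{-c\lambda^2}$. What remains is to bound $\norm{G}_2$ by the Poincar\'e
inequality and to choose $\lambda$.

To the best of our knowledge, this reduction to first order is new. The other
ingredients are known, and we include their proofs. Lemmas \ref{lem:sup} and
\ref{lem:diff} are essentially Lemmas 2 and 1 of \cite{GSS21}, while Lemma
\ref{lem:Herbst} and Proposition \ref{prop:mLSI} are classical. Combining all
derivatives into one slowly varying weight is also a familiar device in other
fields. Compare H\"ormander's function
$(\sum_\alpha\abs{\partial^\alpha P}^2)^{1/2}$ \cite[Section 10.1]{Hor83}, and
the related use of hypervariance and slow growth of derivatives for Gaussian
polynomials in \cite{OST21,KM21}.

\medskip\noindent
\textbf{Notations.} We write $[n]=\{1,\ldots,n\}$ and $\abs{\cdot}$ for the
Euclidean norm. The random vector $X=(X_1,\ldots,X_n)$ has values in
$\mathcal Y=\otimes_{i=1}^n\mathcal X_i$, law $\mu$ and marginals $\mu_i$. We
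identify a function $f$ on $\mathcal Y$ with $f(X)$, and $(x_{i^c},z)$ is the
point $x$ with its $i$-th coordinate replaced by $z$. For a $k$-tensor $A$, let
\[
\skal{A,v^1\cdots v^k}=\sum_{i_1,\ldots,i_k}A_{i_1\ldots i_k}
v^1_{i_1}\cdots v^k_{i_k},\qquad
\abs{A}_\op=\sup_{\abs{v^1},\ldots,\abs{v^k}\le1}\skal{A,v^1\cdots v^k}.
\]
If $A$ is random, $\norm{A}_{\op,p}$ is the $L^p(\mu)$ norm of $\abs{A}_\op$.
All functions are measurable, suprema of functions run over countable families,
and $t/0=\infty$ for $t>0$. Throughout,
\begin{equation}\label{eq:C}
C=2\quad\text{if }d=1,\qquad C=41\quad\text{if }d\ge2.
\end{equation}

\subsection{Main results}

We first recall the differences used in \cite{GSS21}. Put
$T_i^zf(x)=f(x_{i^c},z)$. For distinct indices $i_1,\ldots,i_k$, let
\begin{equation}\label{eq:h}
\hh_{i_1\ldots i_k}f(x)=\esssup_{y,z}\,
\Big\lvert\prod_{s=1}^k\big(T_{i_s}^{y_s}-T_{i_s}^{z_s}\big)f(x)\Big\rvert,
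\end{equation}
where $y_s$ and $z_s$ have law $\mu_{i_s}$ and all $2k$ variables are
independent. These are the entries of the tensor $\hh^{(k)}f$, whose entries
with a repeated index are zero. Note that each variable in \eqref{eq:h} ranges
over its own marginal also when $X$ has dependent components, as in the proof
of \cite[Lemma 1]{GSS21}. Given $d\in\mathbb N$, set
\[
\eta_f(t)=\min_{k=1,\ldots,d-1}
\Big(\frac{t}{\norm{\hh^{(k)}f}_{\op,1}}\Big)^{2/k}\wedge
\Big(\frac{t}{\norm{\hh^{(d)}f}_{\op,\infty}}\Big)^{2/d}.
\]

\begin{theorem}\label{thm:indep}
Let $X_1,\ldots,X_n$ be independent, $f\in L^\infty(\mu)$ and
$d\in\mathbb N$. Then for all $t>0$
\[
\IP(\abs{f-\IE f}\ge t)\le2\exp\big(-\eta_f(t)/C\big).
\]
\end{theorem}

To allow for dependence, let $\mathcal Y$ be finite and put
$\abs{\dd f}^2(x)=\sum_{i=1}^n\Var_{\mu(\cdot\mid x_{i^c})}f(x_{i^c},\cdot)$.
One says that $X$ satisfies a $\dd$-LSI$(\sigma^2)$ if
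$\Ent(f^2)\le2\sigma^2\IE\abs{\dd f}^2$ for all $f$. Examples, among them the
Ising model at high temperature, are discussed in \cite{GSS19,GSS21}.

\begin{theorem}\label{thm:LSI}
Let $X$ satisfy a $\dd$-LSI$(\sigma^2)$, $f\colon\mathcal Y\to\mathbb R$ and
$d\in\mathbb N$. Then for all $t>0$
\[
\IP(\abs{f-\IE f}\ge t)\le2\exp\big(-\eta_f(t)/(C\sigma^2)\big).
\]
\end{theorem}

Both results have a uniform version for the upper tail.

\begin{theorem}\label{thm:sup}
Let $X$ have independent components, in which case we put $\sigma=1$, or
satisfy a $\dd$-LSI$(\sigma^2)$. For a countable, uniformly bounded family
$\mathcal F$ of functions, let $g=\sup_{f\in\mathcal F}\abs f$ and
$W_k=\sup_{f\in\mathcal F}\abs{\hh^{(k)}f}_\op$. Then for all $d\in\mathbb N$
and $t>0$
\[
\IP(g-\IE g\ge t)\le2\exp\Big(-\frac1{C\sigma^2}
\min_{k=1,\ldots,d-1}\Big(\frac t{\IE W_k}\Big)^{2/k}\wedge
\Big(\frac t{\norm{W_d}_\infty}\Big)^{2/d}\Big).
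\]
\end{theorem}

These are Theorems 1--3 of \cite{GSS21}, the last one with its exponents
written as they arise in the proof given there. The constants in \cite{GSS21}
are $217d^2$ in the independent case and $15\sigma^2d^2$ under a $\dd$-LSI.
Since $C\le15d^2$ for every $d$, the statements above imply the original ones.
The gain in the constant is a by-product: a constant independent of $d$ can
also be extracted from the moment bounds of \cite{GSS21} by summing a geometric
series.

All three theorems are instances of a single statement. From now on, $\Gamma$
is the one-sided difference operator
\[
\Gamma(Z)=\Big(\sum_{i=1}^n(\hh_i^+Z)^2\Big)^{1/2},\qquad
\hh_i^+Z(x)=\esssup_{z\sim\mu_i}\big(Z(x)-Z(x_{i^c},z)\big)_+.
\]
Clearly, $\Gamma(aZ+b)=a\Gamma(Z)$ for $a\ge0$ and $b\in\mathbb R$.

\begin{theorem}\label{thm:chain}
Assume that \eqref{eq:mLSI} holds with some $\sigma\ge1$. Let $F$ and
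$W_1,\ldots,W_d\ge0$ be bounded functions such that almost surely
\begin{equation}\label{eq:chain}
\Gamma(F)\le W_1,\qquad\Gamma(W_k)\le W_{k+1}\quad(1\le k<d).
\end{equation}
Put $a_k=\IE W_k$ for $k<d$ and $a_d=\norm{W_d}_\infty$. Then for all $t>0$
\[
\IP(F-\IE F\ge t)\le2\exp\Big(-\frac1{C\sigma^2}
\min_{k=1,\ldots,d}\Big(\frac t{a_k}\Big)^{2/k}\Big).
\]
If moreover $\Gamma(-F)\le W_1$ almost surely, the same bound holds for
$\IP(\abs{F-\IE F}\ge t)$.
\end{theorem}

\subsection{Outline}

Section \ref{sec:appl} records two consequences, which play no part in the
proofs of the main results. The proofs are given in Section \ref{sec:proofs}.
In Section \ref{sec:mLSI}, we verify \eqref{eq:mLSI} for independent random
variables and under a $\dd$-LSI.

\section{Applications}\label{sec:appl}

In this section, $X$ and $\sigma$ are as in Theorem \ref{thm:sup}. Since our
constant does not grow with $d$, we may choose $d=n+1$ in Theorems
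\ref{thm:indep} and \ref{thm:LSI}. As $\hh^{(n+1)}f=0$, only expectations
remain.

\begin{corollary}\label{cor:all}
For every bounded $f$ and all $t>0$
\[
\IP(\abs{f-\IE f}\ge t)\le2\exp\Big(-\frac1{41\sigma^2}\min_{k=1,\ldots,n}
\Big(\frac t{\norm{\hh^{(k)}f}_{\op,1}}\Big)^{2/k}\Big).
\]
\end{corollary}

For polynomials, Theorem \ref{thm:chain} also allows us to work with the
tensors $\nabla^{(k)}P$ of ordinary partial derivatives. This gives upper tail
bounds for suprema of chaos, as in \cite[Theorem 14]{BBLM05} and
\cite[Section 2.1]{GSS21}.

\begin{corollary}\label{cor:poly}
Assume that $\mathcal X_i\subset[a,b]$ for all $i$, where $a<b$. Let
$\mathcal P$ be a countable family of multilinear polynomials of degree at most
$d$ with uniformly bounded coefficients. Put $g=\sup_{P\in\mathcal P}\abs P$
and $V_k=\sup_{P\in\mathcal P}\abs{\nabla^{(k)}P}_\op$. Then for all $t>0$
\[
\IP(g-\IE g\ge t)\le2\exp\Big(-\frac1{C\sigma^2(b-a)^2}
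\min_{k=1,\ldots,d}\Big(\frac t{\IE V_k}\Big)^{2/k}\Big).
\]
\end{corollary}

\section{Concentration inequalities by the Herbst argument: Proofs}
\label{sec:proofs}

We begin with the two standard consequences of \eqref{eq:mLSI}.

\begin{lemma}\label{lem:Herbst}
Assume \eqref{eq:mLSI} and let $Z$ be bounded. Then
\begin{equation}\label{eq:PI}
\Var(Z)\le\sigma^2\IE\Gamma(Z)^2.
\end{equation}
If $\Gamma(Z)\le L$ almost surely for some $L>0$, then for all $s>0$
\begin{equation}\label{eq:first}
\IP(Z\ge\IE Z+s)\le\exp\big(-s^2/(2\sigma^2L^2)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $H(\theta)=\theta^{-1}\log\IE e^{\theta Z}$. This function extends smoothly
to $\theta=0$, with $H(0)=\IE Z$ and $H'(0)=\Var(Z)/2$. For $\theta>0$,
\eqref{eq:mLSI} gives
\[
H'(\theta)=\frac{\Ent(e^{\theta Z})}{\theta^2\IE e^{\theta Z}}
\le\frac{\sigma^2}2\,
\frac{\IE(\Gamma(Z)^2e^{\theta Z})}{\IE e^{\theta Z}}.
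\]
Letting $\theta\to0$ proves \eqref{eq:PI}. If $\Gamma(Z)\le L$, integration
yields $H(\theta)\le\IE Z+\sigma^2L^2\theta/2$, and \eqref{eq:first} is
Markov's inequality for $e^{\theta Z}$ with $\theta=s/(\sigma^2L^2)$.
\end{proof}

The positive part in the definition of $\Gamma$ makes it compatible with
maxima.

\begin{lemma}\label{lem:sup}
If $Z=\sup_jZ_j$ for a countable, uniformly bounded family $(Z_j)$, then
$\Gamma(Z)\le\sup_j\Gamma(Z_j)$.
\end{lemma}

\begin{proof}
Given $x$ and $\varepsilon>0$, pick $j$ with $Z(x)\le Z_j(x)+\varepsilon$.
Since $Z\ge Z_j$ everywhere, $\hh_i^+Z(x)\le\hh_i^+Z_j(x)+\varepsilon$ for all
$i$. Hence $\Gamma(Z)(x)\le\Gamma(Z_j)(x)+\varepsilon\sqrt n$.
\end{proof}

We can now carry out the argument sketched in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:chain}]
Fix $t>0$ and any $r\in(0,\infty)$ such that $a_k\le tr^{-k}$ for all
$k\in[d]$. The supremum of $r^2$ over these $r$ is $\min_k(t/a_k)^{2/k}$, so it
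suffices to prove the bound $2\exp(-r^2/(C\sigma^2))$. We may replace $W_d$ by
the constant $tr^{-d}$, as this preserves the assumptions. If $d=1$, the claim
is \eqref{eq:first} with $L=t/r$, applied to $F$ and, in the two-sided case,
also to $-F$.

Let $d\ge2$. Put $W_0=(F-\IE F)_+$, or $W_0=\abs{F-\IE F}$ in the two-sided
case. In either case, Lemma \ref{lem:sup} gives $\Gamma(W_0)\le W_1$ almost
surely. With $\lambda=r/3$ and $u=\lambda/\sigma$, we will show that
\begin{equation}\label{eq:goal}
\IP(W_0\ge t)\le2e^{-2u^2/9}.
\end{equation}
This is enough, because $2u^2/9=2r^2/(81\sigma^2)\ge r^2/(41\sigma^2)$. Since
$e^{2/3}<2$, \eqref{eq:goal} is trivial for $u^2\le3$. So assume $u^2>3$, which
implies $\lambda>1$, and define
\[
G=\max_{k=0,\ldots,d}\lambda^kW_k.
\]
This function is bounded, and $G\ge\lambda^dW_d=3^{-d}t>0$.

\smallskip\noindent
\emph{Step 1: $\log G$ is Lipschitz.} By Lemma \ref{lem:sup} and
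$\Gamma(W_d)=0$, almost surely
\[
\Gamma(G)\le\max_{k<d}\lambda^kW_{k+1}\le G/\lambda.
\]
In other words, the numbers $\delta_i=\hh_i^+G/G$ satisfy
$\sum_i\delta_i^2\le\lambda^{-2}$. In particular $\delta_i\le1/\lambda$, so that
\[
\hh_i^+\log G=-\log(1-\delta_i)\le\frac{\delta_i}{1-\delta_i}
\le\frac{\lambda\,\delta_i}{\lambda-1}.
\]
Summing the squares, we obtain $\Gamma(\log G)\le1/(\lambda-1)$ almost surely.

\smallskip\noindent
\emph{Step 2: $G$ is typically smaller than $t$.} By \eqref{eq:PI}, we have
$\IE W_0^2\le\Var(F)\le\sigma^2\IE W_1^2$ and
\[
\IE W_k^2\le t^2r^{-2k}+\sigma^2\IE W_{k+1}^2\quad(1\le k<d),
\]
while $\IE W_d^2=t^2r^{-2d}$. Multiply the $k$-th relation by $\lambda^{2k}$
and add. For $S=\sum_{k=0}^d\lambda^{2k}\IE W_k^2$, this gives
\[
S\le t^2\sum_{k=1}^d9^{-k}+\frac{S}{u^2}\le\frac{t^2}8+\frac S3.
\]
Hence $\IE G^2\le S\le3t^2/16$. By Jensen's inequality and $e^{5/3}<16/3$,
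\[
\IE\log G\le\tfrac12\log\IE G^2\le\log t-\tfrac56.
\]

\smallskip\noindent
\emph{Step 3: the first order inequality.} Apply \eqref{eq:first} to
$Z=\log G$. Since $W_0\le G$, and $(\lambda-1)/\sigma\ge u-1>0$ due to
$\sigma\ge1$, we arrive at
\[
\IP(W_0\ge t)\le\IP\big(\log G\ge\IE\log G+\tfrac56\big)
\le\exp\Big(-\frac{25(\lambda-1)^2}{72\sigma^2}\Big)\le e^{-(u-1)^2/3}.
\]
Finally, $\frac13(u-1)^2=\frac29u^2-\frac23+\frac19(u-3)^2$ and $e^{2/3}<2$,
which proves \eqref{eq:goal}.
\end{proof}

It remains to check that the operator norms of the differences satisfy
\eqref{eq:chain}. Let $\nu=\mu_1\otimes\cdots\otimes\mu_n$. Every $\nu$-null
set is $\mu$-null in our two settings, since either $\mu=\nu$ or $\mathcal Y$
is finite.

\begin{lemma}\label{lem:diff}
For bounded $f$ and $k\ge1$, we have $\nu$-almost everywhere
\[
\Gamma(\pm f)\le\abs{\hh^{(1)}f}_\op,\qquad
\Gamma\big(\abs{\hh^{(k)}f}_\op\big)\le\abs{\hh^{(k+1)}f}_\op.
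\]
\end{lemma}

\begin{proof}
By Fubini's theorem, $\hh_i^+(\pm f)\le\hh_if$ almost everywhere, which is the
first claim. Next, write $A=\hh^{(k)}f$ and $B=\hh^{(k+1)}f$. For every
$I=(i_1,\ldots,i_k)$ and every $i$,
\begin{equation}\label{eq:entry}
\hh_i^+A_I\le B_{Ii}\qquad\text{almost everywhere.}
\end{equation}
Indeed, if $I$ contains $i$ or a repeated index, then $A_I$ does not depend on
$x_i$. Otherwise, the triangle inequality for the essential supremum in
\eqref{eq:h} gives
\[
A_I(x)-A_I(x_{i^c},w)\le\esssup_{y,z}\,\Big\lvert\big(T_i^{x_i}-T_i^w\big)
\prod_{s=1}^k\big(T_{i_s}^{y_s}-T_{i_s}^{z_s}\big)f(x)\Big\rvert,
\]
and by Fubini's theorem the right-hand side is at most $B_{Ii}(x)$ for almost
all $(x,w)$.

As $A$ has nonnegative entries, $\abs A_\op$ is the supremum of the functions
$Z=\skal{A,v^1\cdots v^k}$ over vectors $v^j$ in the unit ball with nonnegative
rational coordinates. For such $Z$, \eqref{eq:entry} yields
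$\hh_i^+Z\le\sum_Iv^1_{i_1}\cdots v^k_{i_k}B_{Ii}$, and therefore
\[
\Gamma(Z)\le\sup_{\abs v\le1}\skal{B,v^1\cdots v^kv}\le\abs B_\op.
\]
Lemma \ref{lem:sup} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:indep}, \ref{thm:LSI} and \ref{thm:sup}]
If $\mu$ is a point mass, there is nothing to prove. Otherwise, Proposition
\ref{prop:mLSI} below provides \eqref{eq:mLSI} with $\sigma\ge1$, where
$\sigma=1$ in the independent case. We may assume that $f$ is bounded
everywhere, since changing $f$ on a $\nu$-null set changes $\hh^{(k)}f$ only on
a $\nu$-null set.

By Lemma \ref{lem:diff}, the two-sided part of Theorem \ref{thm:chain} applies
to $F=f$ and $W_k=\abs{\hh^{(k)}f}_\op$. This proves Theorems \ref{thm:indep}
and \ref{thm:LSI}. In Theorem \ref{thm:sup}, $g$ is the supremum of the
functions $\pm f$, $f\in\mathcal F$. Lemmas \ref{lem:sup} and \ref{lem:diff}
thus give \eqref{eq:chain} for $F=g$, and the one-sided part of Theorem
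\ref{thm:chain} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poly}]
A multilinear polynomial $Q$ is affine in each variable, so that
$\Gamma(Q)\le(b-a)\abs{\nabla Q}$. We use this for $Q=\pm P$, and for
$Q=\skal{\nabla^{(k)}P,v^1\cdots v^k}$ with rational vectors $v^j$ in the unit
ball, in which case $\abs{\nabla Q}\le\abs{\nabla^{(k+1)}P}_\op$. By Lemma
\ref{lem:sup}, \eqref{eq:chain} holds for $F=g$ and $W_k=(b-a)^kV_k$. Since
$V_d$ is constant, the claim follows from Theorem \ref{thm:chain} as above.
\end{proof}

\section{Modified logarithmic Sobolev inequalities}\label{sec:mLSI}

We close by proving \eqref{eq:mLSI} in the two settings considered above. For
independent random variables, this is a weak form of Massart's inequality
\cite{Mas00}, see also \cite{Mau12}. The proof below merges the usual
tensorization step with the one-dimensional estimate.

\begin{proposition}\label{prop:mLSI}
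\leavevmode
\begin{enumerate}
\item[(i)] If $X_1,\ldots,X_n$ are independent, then \eqref{eq:mLSI} holds with
$\sigma=1$.
\item[(ii)] If $X$ satisfies a $\dd$-LSI$(\sigma^2)$, then \eqref{eq:mLSI}
holds with the same $\sigma$. Moreover, $\sigma\ge1$ unless $\mu$ is a point
mass.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $g=e^Z$, $g_i=\IE(g\mid X_1,\ldots,X_i)$ and $q_i=g_i/g_{i-1}$, so that
$q_1\cdots q_n=g/\IE g$. Put $m_i(x)=\essinf_{z\sim\mu_i}Z(x_{i^c},z)$ and
$D_i=Z-m_i$. Then $D_i=\hh_i^+Z\ge0$ almost surely. By independence, $q_i$
integrates to one in the $i$-th variable, on which $ge^{-D_i}=e^{m_i}$ does not
depend. Hence $\IE(ge^{-D_i}q_i)=\IE(ge^{-D_i})$. The inequality
$\log y\le y-1$ gives $\log q_i\le D_i-1+e^{-D_i}q_i$, and consequently
\[
\Ent(g)=\sum_{i=1}^n\IE(g\log q_i)
\le\sum_{i=1}^n\IE\big(g\,(D_i-1+e^{-D_i})\big)
\le\frac12\sum_{i=1}^n\IE(gD_i^2)=\frac12\IE\big(\Gamma(Z)^2e^Z\big).
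\]

(ii) If $Y,Y'$ are i.i.d., then $\Var(Y)=\IE(Y-Y')_+^2$. Since
$\mu(\cdot\mid X_{i^c})$ is supported in the support of $\mu_i$, it follows that
\[
\IE\abs{\dd f}^2=\sum_{i=1}^n\IE\int\big(f(X)-f(X_{i^c},z)\big)_+^2
\,\mu(dz\mid X_{i^c})\le\IE\Gamma(f)^2.
\]
By convexity of the exponential function,
$\Gamma(e^{Z/2})\le\frac12e^{Z/2}\Gamma(Z)$. Thus the $\dd$-LSI for
$f=e^{Z/2}$ implies \eqref{eq:mLSI}.

If $\mu$ is not a point mass, there is a function $\varphi$ of a single
coordinate $x_i$ with $\Var(\varphi)>0$. As $\varepsilon\to0$, we have
$\Ent((1+\varepsilon\varphi)^2)=2\varepsilon^2\Var(\varphi)+O(\varepsilon^3)$.
The $\dd$-LSI therefore yields
$\Var(\varphi)\le\sigma^2\IE\Var(\varphi\mid X_{i^c})\le\sigma^2\Var(\varphi)$,
and so $\sigma\ge1$.
\end{proof}

\end{document}
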